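\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[appendix=append,bibliography=common]{apxproof}

\newtheoremrep{theorem}{Theorem}
\newtheoremrep{lemma}[theorem]{Lemma}
\newtheoremrep{proposition}[theorem]{Proposition}
\newtheoremrep{corollary}[theorem]{Corollary}

\DeclareMathOperator{\capa}{\mathsf{cap}}
\DeclareMathOperator{\dft}{\mathsf{def}}
\DeclareMathOperator{\step}{\mathsf{step}}
\DeclareMathOperator{\wit}{\mathsf{wit}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Weak Refinement of Interval Markov Chains is coNP-Complete}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
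\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Concurrency}
\keywords{interval Markov chains, refinement, simulation, witnesses, complexity}

\begin{document}

\maketitle

\begin{abstract}
  We determine the complexity of weak refinement, the simulation
  preorder on interval Markov chains. This problem was known to be
  $\PT$-hard and to lie in $\coNP$. We show that it is
  $\coNP$-complete, already for systems of depth three with two labels
  and probabilities written in unary. The proof describes a failure of
  refinement by a set of successor states that can receive more
  probability on one side than on the other, and shows that such a set
  can be forced to be a clique.

  We then locate the source of the hardness. We classify all nine
  cases in which each of the two systems may use lower bounds, upper
  bounds or both: four are in $\PT$ and five are $\coNP$-complete.
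  Finally, under the exponential time hypothesis, refinement cannot be
  distinguished in polynomial time from the case where almost all the
  probability of the first step is unmatched.
\end{abstract}

\section{Introduction}

In the verification of probabilistic systems, transition probabilities
are often known only up to an interval. This happens when they are
estimated from data, when a specification leaves them open, or when
several states are merged by an abstraction. The standard model for
such situations is the \emph{interval Markov chain} of Jonsson and
Larsen \cite{jl91}, which serves both as a specification formalism
\cite{dllpw12,cdllpw11} and as an abstract domain for model checking
\cite{flw06,kklw12}.

In both roles one has to decide whether one such system is a more
precise version of another. The semantic answer is \emph{thorough
  refinement}, that is, inclusion of the sets of implementations. It
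was shown to be $\mathsf{EXPTIME}$-complete by Delahaye, Larsen,
Legay, Pedersen and W\k{a}sowski \cite{dllpw12}. One therefore uses a
coinductive approximation, \emph{weak refinement}, which asks that
every distribution allowed in the first system can be matched by one
allowed in the second. This is the notion of simulation that is used
for abstraction \cite{flw06,kklw12}.

For ordinary Markov chains and for probabilistic automata, simulation
is decidable in polynomial time by means of network flows
\cite{bem00}. This does not carry over directly to intervals, since
the distributions of a state now form a polytope that can have
exponentially many vertices. Delahaye et al.\ \cite{dllpw12} place
weak refinement in $\coNP$ and show that it is $\PT$-hard. As far as
we know, the gap between these bounds has remained open.

Our aim is to close this gap. We show that weak refinement is
$\coNP$-complete (Theorem~\ref{thm:main}), and that the same lower
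bound holds for every relation between weak and thorough refinement.
Hardness does not come from cycles or from large numbers: it arises in
a single transition step. It also survives approximation, assuming the
exponential time hypothesis (Theorem~\ref{thm:gap}).

It turns out that lower and upper bounds on probabilities behave quite
differently. If the refining system uses only lower bounds, the
problem is in $\PT$. If it uses only upper bounds, the complexity
depends on the other system. Theorem~\ref{thm:classification} gives
the full classification.

\subparagraph*{Setup:} Assume two states $q,s$ and a relation $R$ that
says which successors of $q$ may be matched with which successors of
$s$. For a set $X$ of successors let $\capa_q(X)$ be the largest
probability that $q$ can assign to $X$. Then $s$ can match every
distribution of $q$ if and only if
\[ \capa_q(X)\le\capa_s(R[X]) \qquad\text{for all $X$.} \]
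A set $X$ that violates this inequality can be turned into a logical
formula, a \emph{witness} for non-refinement.

If $\capa_q$ and $\capa_s$ were additive, such a set could be found by
computing a minimum cut. However, each of them is the minimum of two
affine functions, even when there are only upper bounds, since
probabilities never exceed~$1$. This allows us to require at the same
time that $R[X]$ is small and that $X$ is large in comparison, which
is enough to express that $X$ is the edge set of a clique.

\section{Preliminaries}

We fix the notation for interval Markov chains and their refinement
relations, following \cite{dllpw12}.

\subparagraph*{Interval Markov Chains:}

For a function $f\colon Q\to\mathbb{R}$ on a finite set and
$X\subseteq Q$ we write $f(X)=\sum_{x\in X}f(x)$. For a relation
$R\subseteq Q\times S$ we write
$R[X]=\{y\in S\mid \exists x\in X\colon (x,y)\in R\}$.

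An \emph{interval Markov chain} (IMC) consists of a finite set $Q$ of
states and, for each $q\in Q$, a finite set $V(q)$ of labels and two
functions $l_q,u_q\colon Q\to[0,1]\cap\mathbb{Q}$ with $l_q\le u_q$.
We call $[l_q(x),u_q(x)]$ the \emph{interval} from $q$ to $x$.
Intervals that are not mentioned in a construction are $[0,0]$. The
distributions of $q$ are
\[ D(q)=\{\sigma\colon Q\to[0,1]\mid l_q\le\sigma\le u_q,\
  \sigma(Q)=1\}. \]
We assume that $D(q)\neq\emptyset$, that is,
$l_q(Q)\le 1\le u_q(Q)$.\footnote{States with $D(q)=\emptyset$ are
  easy to recognise. They can be admitted by setting
  $\capa_q(X)=-\infty$ below, which leaves
  Corollary~\ref{cor:hall} and Theorem~\ref{thm:witness} valid. If one
  also admits intervals with open ends, all our lower bounds persist.}
A \emph{Markov chain} is an IMC in which all sets $D(q)$ and $V(q)$
are singletons.

An IMC is in \emph{upper form} if all its intervals start at $0$. It
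is in \emph{lower form} if each of its intervals is $[0,0]$ or ends at
$1$. A single distribution $\sigma$ can be written in either form,
using $[0,\sigma(x)]$ respectively $[\sigma(x),1]$ for the states $x$
in its support.

\subparagraph*{Refinement:}

In the rest of the paper $\I$ and $\J$ are IMCs with state sets $Q$
and $S$. A \emph{matching} of $\sigma\in D(q)$ into $s\in S$ is a
probability distribution $\omega$ on $Q\times S$ whose first marginal
is $\sigma$ and whose second marginal lies in $D(s)$. The
\emph{defect} of $(q,s)$ wrt.\ $R\subseteq Q\times S$ is the
probability that remains unmatched in the worst case:
\[ \dft_R(q,s)=\max_{\sigma\in D(q)}\ \min\{\omega((Q\times
  S)\setminus R)\mid \omega\text{ a matching of $\sigma$ into $s$}\}. \]
We define the monotone function
\[ \step(R)=\{(q,s)\mid V(q)\subseteq V(s),\ \dft_R(q,s)=0\}. \]
\emph{Weak refinement} $\preceq$ is the greatest fixpoint of
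$\step$.\footnote{In \cite{dllpw12} a matching is written as
  $\omega(x,y)=\sigma(x)\cdot\delta(x)(y)$ for a correspondence
  function $\delta$ that may depend on $\sigma$.} The \emph{weak
  refinement problem} asks whether $q_0\preceq s_0$ holds for given
$\I,\J$ and $q_0\in Q$, $s_0\in S$.

Let $R_0=Q\times S$ and $R_{i+1}=\step(R_i)$. This sequence decreases
and reaches $\preceq$ after at most $|Q|\cdot|S|$ steps. The
\emph{degree} of a pair $q\not\preceq s$ is the least $i$ with
$(q,s)\notin R_i$.

A state $c$ of a Markov chain \emph{implements} $q$ if $c\preceq q$.
The state $q$ \emph{thoroughly refines} $s$ if every implementation of
$q$ implements $s$.

\begin{example}
  \label{ex:running}
  As a running example let $q$ have the interval $[0,\frac12]$ to each
  of $x_1,x_2,x_3$, and let $s$ have the interval $[0,\frac23]$ to
  each of $y_1,y_2$. These five successors loop with probability $1$.
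  The states $x_1,x_2,y_1$ have the label $a$, the states $x_3,y_2$
  have the label $b$, and $q,s$ have the label $c$. Both systems can
  be written in upper form.
\end{example}

\subparagraph*{Graphs:}

For an undirected graph $G=(W,E)$ and $Y\subseteq W$ let $e(Y)$ be the
number of edges with both ends in $Y$. Deciding whether $G$ has a
clique of size $k$ is $\NP$-complete \cite{k72}, and it is
$\mathsf{W}[1]$-hard with parameter $k$ \cite{df95}. We always write
$m=\binom{k}{2}$ and assume
\[ 4\le k<|W| \qquad\text{and}\qquad m\le|E|, \]
since all other instances can be solved in polynomial time.

We use the max-flow min-cut theorem. We also use that maximum flows,
and independent sets of maximum weight in bipartite graphs, can be
computed in polynomial time \cite{s03}.

\section{Witnesses}
\label{sec:witnesses}

We will first eliminate the quantification over distributions from the
definition of $\step$. What remains is a condition on sets of states.

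\begin{definition}[capacity]
  The \emph{capacity} of $X\subseteq Q$ at $q\in Q$ is
  \[ \capa_q(X)=\min\{u_q(X),\ 1-l_q(Q\setminus X)\}. \]
\end{definition}

\begin{lemmarep}
  \label{lem:capacity}
  It holds that $\capa_q(X)=\max_{\sigma\in D(q)}\sigma(X)$. In
  particular $\capa_q$ is monotone.
\end{lemmarep}

\begin{proof}
  Let $c=\capa_q(X)$. Every $\sigma\in D(q)$ satisfies
  $\sigma(X)\le u_q(X)$ and
  $\sigma(X)=1-\sigma(Q\setminus X)\le 1-l_q(Q\setminus X)$, hence
  $\sigma(X)\le c$.

  For the converse we use $l_q\le u_q$ and $l_q(Q)\le1\le u_q(Q)$.
  These inequalities give $l_q(X)\le c\le u_q(X)$. Since
  $1-c=\max\{1-u_q(X),l_q(Q\setminus X)\}$, they also give
  $l_q(Q\setminus X)\le 1-c\le u_q(Q\setminus X)$. Hence we can choose
  values within the intervals that sum to $c$ on $X$ and to $1-c$ on
  $Q\setminus X$.
\end{proof}

The next proposition extends the flow characterisation of
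probabilistic simulation \cite{bem00} to intervals.

\begin{propositionrep}
  \label{prop:defect}
  Let $q\in Q$, $s\in S$, $R\subseteq Q\times S$ and $\sigma\in D(q)$.
  The least value of $\omega((Q\times S)\setminus R)$ over all
  matchings $\omega$ of $\sigma$ into $s$ is
  \[ \max_{X\subseteq Q}\big(\sigma(X)-\capa_s(R[X])\big), \]
  and it can be computed in polynomial time if $\sigma$ is rational.
  Consequently
  \[ \dft_R(q,s)=\max_{X\subseteq Q}\big(\capa_q(X)-\capa_s(R[X])\big). \]
\end{propositionrep}

\begin{proof}
  We build a network whose nodes are a source, a sink, the elements of
  $Q$ and $S$, and one further node $z$. It has the following edges.
  \begin{itemize}
  \item From the source to each $x\in Q$, with capacity $\sigma(x)$.
  \item From $x$ to $y$ for each $(x,y)\in R$, with infinite capacity.
  \item From each $y\in S$ to the sink, with capacity $l_s(y)$.
  \item From each $y\in S$ to $z$, with capacity $u_s(y)-l_s(y)$.
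  \item From $z$ to the sink, with capacity $1-l_s(S)$.
  \end{itemize}
  Let $F$ be the value of a maximum flow. We first show that $F$ is
  the largest value of $\omega(R)$ over all matchings $\omega$.

  Let $\omega$ be a matching with second marginal $\rho\in D(s)$. Send
  $\omega(x,y)$ along each edge $(x,y)\in R$. The amount $r(y)$ that
  arrives at $y$ is at most $\rho(y)$. Send $\min\{r(y),l_s(y)\}$ of
  it to the sink and the rest to $z$. This rest is at most
  $\rho(y)-l_s(y)\le u_s(y)-l_s(y)$, and its sum over all $y$ is at
  most $1-l_s(S)$. Hence we have a flow of value $\omega(R)$.

  Conversely take a maximum flow. Let $f(x,y)$ be its value on the
  edge $(x,y)\in R$, extended by $0$ outside $R$, and let $b(y)$ be
  its value on the edge from $y$ to $z$. Then $l_s+b\le u_s$ and
  $l_s(S)+b(S)\le1\le u_s(S)$. Hence there is $\rho\in D(s)$ with
  $\rho\ge l_s+b$. The marginals of $f$ are bounded by $\sigma$ and
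  $\rho$. Let $\sigma',\rho'$ be the respective differences, both of
  total mass $1-F$. If $F=1$, then $f$ is a matching. Otherwise
  \[ \omega(x,y)=f(x,y)+\frac{\sigma'(x)\rho'(y)}{1-F} \]
  is a matching. In both cases the mass on $R$ is at least $F$.

  Now consider a cut of finite capacity. Let $X\subseteq Q$ and
  $Y\subseteq S$ be the states on the side of the source, so that
  $R[X]\subseteq Y$. If $z$ is on the side of the sink, the capacity
  is $\sigma(Q\setminus X)+u_s(Y)$. Otherwise it is
  $\sigma(Q\setminus X)+l_s(Y)+1-l_s(S)$. The smaller of the two
  values is $\sigma(Q\setminus X)+\capa_s(Y)$, and by monotonicity the
  best choice of $Y$ is $R[X]$. By the max-flow min-cut theorem
  \[ 1-F=\max_{X\subseteq Q}\big(\sigma(X)-\capa_s(R[X])\big). \]
  This proves the first claim. For the second we maximise over
  $\sigma$, exchange the two maxima and apply
  Lemma~\ref{lem:capacity}.
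\end{proof}

\begin{corollary}
  \label{cor:hall}
  It holds that $(q,s)\in\step(R)$ iff $V(q)\subseteq V(s)$ and
  $\capa_q(X)\le\capa_s(R[X])$ for all $X\subseteq Q$.
\end{corollary}

A set $X$ with $\capa_q(X)>\capa_s(R[X])$ will be called
\emph{violating}. Violating sets can be assembled into formulas of the
logic
\[ \phi\ ::=\ a\ \mid\ \bigwedge_{i\in I}\phi_i\ \mid\
  \bigvee_{i\in I}\phi_i\ \mid\ \Diamond_{\ge p}\,\phi, \]
where $a$ is a label, $I$ is finite and $p$ is rational. A state $q$
satisfies $a$ if $a\in V(q)$. It satisfies $\Diamond_{\ge p}\,\phi$ if
$\capa_q(\sem{\phi})\ge p$, where $\sem{\phi}$ is the set of states of
its IMC that satisfy $\phi$. A \emph{witness} for $(q,s)$ is a formula
that holds in $q$ and not in $s$.

We construct witnesses by recursion on the degree, as is done for
bisimilarity in \cite{c90} and for fixpoints on lattices in
\cite{km26}. Let $(q,s)$ have degree $i$. If there is a label
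$a\in V(q)\setminus V(s)$, we set $\wit(q,s)=a$. Otherwise we choose a
violating set $X$ wrt.\ $R_{i-1}$ and set
\[ \wit(q,s)=\Diamond_{\ge\capa_q(X)}\ \bigvee_{x\in X}\ \
  \bigwedge_{y\in S\setminus R_{i-1}[X]}\wit(x,y). \]

\begin{theoremrep}
  \label{thm:witness}
  It holds that $q\not\preceq s$ iff $(q,s)$ has a witness. In this
  case $\wit(q,s)$ is a witness of polynomial size when common
  subformulas are shared. Hence the weak refinement problem is in
  $\coNP$.
\end{theoremrep}

\begin{proof}
  We first show by induction on $\phi$ that $q\preceq s$ and
  $q\models\phi$ imply $s\models\phi$. Only the modality needs an
  argument. Let $X=\sem{\phi}\subseteq Q$ and
  $Y=\sem{\phi}\subseteq S$. By the induction hypothesis
  ${\preceq}[X]\subseteq Y$. Since $\preceq$ is a fixpoint of $\step$,
  Corollary~\ref{cor:hall} gives
  $\capa_q(X)\le\capa_s({\preceq}[X])\le\capa_s(Y)$, as required.

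  Now let $(q,s)$ have degree $i$. The case of a label is clear.
  Otherwise a violating set $X$ exists by Corollary~\ref{cor:hall}.
  All pairs $(x,y)$ in the definition of $\wit(q,s)$ lie outside
  $R_{i-1}$. They have smaller degree, so by induction $\wit(x,y)$ is
  a witness for $(x,y)$. Let $\psi$ be the formula below the modality.
  Every $x\in X$ satisfies its own disjunct of $\psi$, and every
  $y\notin R_{i-1}[X]$ falsifies all disjuncts. Hence
  $\capa_q(\sem{\psi})\ge\capa_q(X)$ and
  $\capa_s(\sem{\psi})\le\capa_s(R_{i-1}[X])<\capa_q(X)$. So
  $\wit(q,s)$ is a witness.

  Each of the at most $|Q|\cdot|S|$ pairs adds $O(|Q|\cdot|S|)$ nodes
  and edges to the shared representation, together with one threshold
  of polynomial bit length. Such a formula can be guessed and then
  evaluated bottom-up in polynomial time.
\end{proof}

Membership in $\coNP$ is already due to \cite{dllpw12}. The theorem
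also shows that $\preceq$ is transitive, so that weak refinement
implies thorough refinement.

\begin{example}[Witness Construction]
  In Example~\ref{ex:running} the relation $R_1$ relates the states
  with equal labels. No singleton is violating for $(q,s)$, since
  $\frac12\le\frac23$. However $X=\{x_1,x_2\}$ has capacity $1$, while
  $R_1[X]=\{y_1\}$ has capacity $\frac23$. The defect is $\frac13$,
  and up to repeated subformulas we obtain the witness
  $\Diamond_{\ge1}\,a$.
\end{example}

\section{Lower Bounds}
\label{sec:lower}

In this section we show that violating sets are hard to find. All
reductions use systems of the same shape, which we describe first.

\subsection{Encoding Relations}

A \emph{one-step instance} consists of finite non-empty sets $A,B$, a
relation $H\subseteq A\times B$, and an interval for every element of
$A$ and of $B$. We require that the intervals on $A$ admit a
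distribution, and likewise those on $B$. They determine capacities
$\capa_A$ and $\capa_B$. The \emph{defect} of the instance is
\[ \max_{X\subseteq A}\big(\capa_A(X)-\capa_B(H[X])\big). \]

Assume that $A=\{1,\dots,n\}$. We translate the instance into two IMCs
$\I,\J$ as follows.
\begin{itemize}
\item Both IMCs have their own copy of states $z_0,z_1$ and
  $t_0,\dots,t_n$. The states $z_0,z_1$ loop with probability $1$. The
  state $t_a$ moves to $z_1$ with probability $a/n$ and to $z_0$
  otherwise.
\item The IMC $\I$ also has a root $q_0$ and states $x_a$ for
  $a\in A$. The interval from $q_0$ to $x_a$ is the one given for $a$.
  The state $x_a$ moves to $t_a$ with probability $1$.
\item The IMC $\J$ also has a root $s_0$ and states $y_b$ for
  $b\in B$. The interval from $s_0$ to $y_b$ is the one given for $b$.
  The state $y_b$ has the interval $[0,1]$ to $t_0$ and to each $t_a$
  with $(a,b)\in H$.
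\item The copies of $z_1$ have the single label $1$. All other states
  have the single label $0$.
\end{itemize}
Both systems have \emph{depth three}: every run reaches an absorbing
state within three steps. All states other than the roots can be
written in upper form as well as in lower form. So the form of each
system depends only on the intervals of the instance.

\begin{lemmarep}
  \label{lem:encoding}
  The value $\dft_{\preceq}(q_0,s_0)$ is the defect of the one-step
  instance. Furthermore the following are equivalent: this defect is
  $0$; $q_0\preceq s_0$; $q_0$ thoroughly refines $s_0$.
\end{lemmarep}

\begin{proof}
  We mark the copies in $\J$ with a prime and use that $\preceq$ is
  the greatest fixpoint of $\step$. Clearly $z_i\preceq z'_j$ iff
  $i=j$. Hence $t_a\preceq t'_c$ iff both states reach their copy of
  $z_1$ with the same probability, that is, iff $a=c$.

  The only distribution of $x_a$ is concentrated on $t_a$. It can be
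  matched within $\preceq$ iff $y_b$ can move to $t'_a$ with
  probability $1$. Since $a\neq0$, this gives $x_a\preceq y_b$ iff
  $(a,b)\in H$.

  The roots have the interval $[0,0]$ to all states other than the
  $x_a$ respectively the $y_b$. Hence in Proposition~\ref{prop:defect}
  it suffices to consider sets of states $x_a$, and the first claim
  follows. As the roots carry the same label, $q_0\preceq s_0$ holds
  iff the defect is $0$.

  Weak refinement implies thorough refinement by transitivity.
  Conversely let $X\subseteq A$ satisfy $\capa_A(X)>\capa_B(H[X])$.
  Choose a rational $\sigma\in D(q_0)$ that gives probability
  $\capa_A(X)$ to $\{x_a\mid a\in X\}$, and replace the intervals of
  $q_0$ by $\sigma$. The result is a Markov chain whose root
  implements $q_0$. It is the translation of a one-step instance with
  positive defect, so its root does not implement $s_0$.
\end{proof}

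We will need one simple fact about graphs without cliques.

\begin{lemmarep}
  \label{lem:sparse}
  If $G$ has no clique of size $k$, then
  $e(Y)\le\frac{m-1}{k}\cdot|Y|$ for every set $Y$ of at most $k$
  vertices.
\end{lemmarep}

\begin{proof}
  Let $j=|Y|$. For $j=k$ we have $e(Y)\le m-1$. For $j\le k-1$ we have
  \[ e(Y)\le j\cdot\frac{j-1}{2}\le j\cdot\frac{k-2}{2}
    =j\cdot\frac{m-k/2}{k}\le j\cdot\frac{m-1}{k}. \qedhere \]
\end{proof}

\subsection{Systems in Upper Form}

Let $G=(W,E)$ and $k$ be given and let $0<\beta<1$ be rational. We
define the one-step instance $U(G,k,\beta)$ by
\begin{itemize}
\item $A=E$, where every edge has the interval $[0,1/m]$;
\item $B=W\cup\{*\}$, where every vertex has the interval $[0,\beta]$
  and $*$ has the interval $[0,1]$;
\item $H=\{(f,w)\in E\times W\mid w\text{ is an end of }f\}$.
\end{itemize}
Both sides admit a distribution, because $|E|\ge m$ and because of the
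element $*$. Intuitively, the left side spreads its probability over
at least $m$ edges, and the right side has to absorb it at their ends.
This is hardest when the edges share as many ends as possible.

\begin{lemmarep}
  \label{lem:upper}
  The instance $U(G,k,\beta)$ has defect $0$ iff
  \begin{equation}
    e(Y)/m\le\beta|Y| \qquad\text{for all $Y\subseteq W$ with
      $\beta|Y|<1$.} \tag{$*$}
  \end{equation}
  If $G$ has a clique of size $k$, the defect is at least $1-\beta k$.
\end{lemmarep}

\begin{proof}
  For $X\subseteq E$ the set $H[X]$ consists of the ends of the edges
  in $X$. All lower bounds are $0$, so
  \[ \capa_A(X)=\min\{|X|/m,1\},\qquad
    \capa_B(H[X])=\min\{\beta\cdot|H[X]|,1\}. \]
  Assume that $X$ is violating and let $Y=H[X]$. Then $\beta|Y|<1$ and
  $e(Y)/m\ge|X|/m>\beta|Y|$, so $(*)$ fails.

  Conversely assume that $(*)$ fails for $Y$, and let $X$ be the set
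  of edges inside $Y$. Then $H[X]\subseteq Y$, and therefore
  $\capa_B(H[X])\le\beta|Y|<\min\{e(Y)/m,1\}=\capa_A(X)$.

  Finally the edge set $X$ of a clique of size $k$ satisfies
  $\capa_A(X)=1$ and $\capa_B(H[X])\le\beta k$.
\end{proof}

We can now prove the main result, by choosing $\beta$ slightly below
$1/k$.

\begin{theoremrep}
  \label{thm:main}
  The weak refinement problem is $\coNP$-complete. It is $\coNP$-hard
  for IMCs in upper form of depth three, where every state has exactly
  one of two labels and all numerators and denominators are written in
  unary.

  On this class, every relation that contains weak refinement and is
  contained in thorough refinement is $\coNP$-hard.
\end{theoremrep}

\begin{proof}
  The upper bound is Theorem~\ref{thm:witness}. For the lower bound we
  take $U(G,k,\beta)$ with
  \[ \beta=\frac{m-1}{mk}. \]
  If $G$ has a clique of size $k$, then by Lemma~\ref{lem:upper} the
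  defect is at least $1-\beta k=1/m>0$.

  Assume that $G$ has no such clique. Since $k\ge4$ we have
  $m\ge k+1$, and hence
  \[ \beta(k+1)=\Big(1-\frac1m\Big)\cdot\frac{k+1}{k}
    \ge\frac{k}{k+1}\cdot\frac{k+1}{k}=1. \]
  So every $Y$ with $\beta|Y|<1$ has at most $k$ elements. For such a
  set Lemma~\ref{lem:sparse} gives $e(Y)/m\le\beta|Y|$. By
  Lemma~\ref{lem:upper} the defect is $0$.

  By Lemma~\ref{lem:encoding}, both weak and thorough refinement hold
  between $q_0$ and $s_0$ iff $G$ has no clique of size $k$. The two
  IMCs have the required shape and can be computed in polynomial time.
  All their numerators and denominators are bounded by a polynomial in
  the size of $G$.
\end{proof}

\subsection{Specifications in Lower Form}

The reduction above depends on the upper bounds in $\J$. If $\J$ is in
lower form, the problem remains hard provided that $\I$ may use both
kinds of bounds. Here vertices and edges exchange their roles.

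Let $n=|W|$ and
\[ \alpha=\frac{1}{2n|E|},\qquad \beta=\alpha\cdot\frac{m-1}{k},\qquad
  \gamma=\frac{1-\beta k}{n-k}. \]
We define the one-step instance $L(G,k)$ by
\begin{itemize}
\item $A=W$, where every vertex has the interval $[\beta,\gamma]$;
\item $B=E\cup\{*\}$, where every edge has the interval $[\alpha,1]$
  and $*$ has the interval $[0,1]$;
\item $H$ relates every vertex to its incident edges and to $*$.
\end{itemize}

\begin{theoremrep}
  \label{thm:lower}
  The instance $L(G,k)$ is well defined, and it has defect $0$ iff $G$
  has no clique of size $k$. Hence the weak refinement problem is
  $\coNP$-hard when $\J$ is in lower form.
\end{theoremrep}

\begin{proof}
  Since $m\le|E|$, we have $\beta\le\beta k\le\alpha|E|=\frac{1}{2n}$.
  Together with $1\le n-k\le n$ this gives
  \[ \beta\le\alpha|E|=\frac{1}{2n}\le\gamma\le1. \]
  Furthermore $n\beta\le\frac12$ and
  $n\gamma\ge k\beta+(n-k)\gamma=1$. So the intervals on $A$ admit a
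  distribution. The same holds for $B$, because $\alpha|E|\le1$.

  The empty set is not violating. Let $X\subseteq W$ be non-empty,
  $Y=W\setminus X$ and $j=|Y|$. The set $H[X]$ contains $*$ and all
  edges except those inside $Y$. Hence
  \[ \capa_A(X)=\min\{\gamma(n-j),\,1-\beta j\},\qquad
    \capa_B(H[X])=1-\alpha\cdot e(Y). \]
  So $X$ is violating iff
  \begin{equation}
    \alpha\cdot e(Y)>\max\{\beta j,\ 1-\gamma(n-j)\}. \tag{$**$}
  \end{equation}

  Let $Y$ be a clique of size $k$. Then $X$ is non-empty since $k<n$.
  The left-hand side of $(**)$ is $\alpha m$, and both terms on the
  right are equal to $\beta k=\alpha(m-1)$. Hence $X$ is violating.

  Now assume that there is no such clique. If $j\le k$, then
  $\alpha\cdot e(Y)\le\beta j$ by Lemma~\ref{lem:sparse}. If $j>k$,
  then
  \[ 1-\gamma(n-j)=\beta k+\gamma(j-k)\ge\gamma\ge\alpha|E|
    \ge\alpha\cdot e(Y). \]
  In both cases $(**)$ fails, so the defect is $0$. The last claim
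  follows from Lemma~\ref{lem:encoding}.
\end{proof}

\subsection{Large Defects}

In Theorem~\ref{thm:main} refinement may fail by only $1/m$. As the
intervals are often estimates, one might be content with detecting
large defects. We show that this is hard too, using the following
result of Manurangsi. Recall that the \emph{exponential time
  hypothesis} (ETH) states that 3-SAT cannot be solved in
subexponential time.

\begin{theorem}[\cite{m17}]
  \label{thm:manurangsi}
  There is a constant $c>0$ such that, assuming ETH, no
  polynomial-time algorithm distinguishes the following two cases for
  a given graph $G$ with $n$ vertices and a given $k\le n$:
  \begin{itemize}
  \item $G$ has a clique of size $k$;
  \item every set $Y$ of $k$ vertices satisfies
    $e(Y)\le n^{-1/(\log\log n)^c}\cdot\binom{k}{2}$.
  \end{itemize}
\end{theorem}

\begin{theoremrep}
  \label{thm:gap}
  Assume ETH and fix a rational $\epsilon$ with $0<\epsilon<1$. No
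  polynomial-time algorithm distinguishes $q_0\preceq s_0$ from
  $\dft_{\preceq}(q_0,s_0)\ge1-\epsilon$, even for IMCs in upper form
  of depth three.
\end{theoremrep}

\begin{proof}
  Let $G,k$ be an instance of the problem in
  Theorem~\ref{thm:manurangsi} and let
  $\eta=n^{-1/(\log\log n)^c}$. As $\eta$ tends to $0$, we may assume
  $\eta\le\epsilon^2/2$, since the finitely many smaller graphs can be
  solved directly. We take $U(G,k,\beta)$ with $\beta=\epsilon/k$. If
  $G$ has a clique of size $k$, the defect is at least $1-\epsilon$ by
  Lemma~\ref{lem:upper}.

  In the other case we verify $(*)$. Let $Y\subseteq W$ with
  $j=|Y|<k/\epsilon$.
  \begin{itemize}
  \item If $j\le\epsilon k$, then
    \[ \frac{e(Y)}{m}\le\frac{j(j-1)}{k(k-1)}\le\Big(\frac jk\Big)^2
      \le\beta j. \]
  \item If $\epsilon k<j\le k$, we extend $Y$ to a set of $k$ vertices
    and obtain $e(Y)/m\le\eta\le\epsilon^2<\beta j$.
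  \item If $k<j<k/\epsilon$, averaging over the $k$-element subsets of
    $Y$ gives $e(Y)\le\eta\binom{j}{2}$. Since
    $(j-1)/(k-1)\le 2j/k\le2/\epsilon$, it follows that
    \[ \frac{e(Y)}{m}\le\eta\cdot\frac jk\cdot\frac{j-1}{k-1}
      \le\frac{2\eta}{\epsilon}\cdot\frac jk\le\beta j. \]
  \end{itemize}
  So the defect is $0$, and Lemma~\ref{lem:encoding} completes the
  reduction.
\end{proof}

\section{Tractable Cases}
\label{sec:tractable}

We now turn to the cases in which violating sets can be found
efficiently. Since $\preceq$ is reached after at most $|Q|\cdot|S|$
applications of $\step$, it is enough to decide $\dft_R(q,s)=0$ for a
given relation $R$.

\subsection{Wide Intervals}

Once its lower bounds are met, a state $q$ has probability $1-l_q(Q)$
left to distribute. We measure how many successors it needs in order
to do so.

\begin{definition}[granularity]
  The \emph{granularity} of $q$ is the least $g\in\mathbb{N}_0$ such
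  that
  \[ g\cdot(u_q(x)-l_q(x))\ge1-l_q(Q) \qquad\text{for all $x$ with
      $l_q(x)<u_q(x)$.} \]
  The granularity of an IMC is the maximum over its states.
\end{definition}

An IMC in lower form has granularity at most $1$, since
$1-l_q(x)\ge1-l_q(Q)$.

\begin{propositionrep}
  \label{prop:granularity}
  If $\I$ has granularity $g$, the weak refinement problem can be
  solved in time $N^{O(g+1)}$, where $N$ is the size of the input. Its
  complement is $\mathsf{W}[1]$-hard with parameter $g$.
\end{propositionrep}

\begin{proof}
  The function $\sigma\mapsto\max_X(\sigma(X)-\capa_s(R[X]))$ is
  convex, so it attains its maximum over the polytope $D(q)$ at a
  vertex. By Proposition~\ref{prop:defect} it can be evaluated in
  polynomial time. It remains to enumerate the vertices.

  Let $d=1-l_q(Q)$. If $d=0$, the only distribution is $l_q$. So let
  $d>0$, let $\sigma$ be a vertex and let
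  $T=\{x\mid\sigma(x)>l_q(x)\}$. At most one coordinate of $\sigma$
  lies strictly inside its interval, since otherwise we could shift
  mass between two such coordinates in both directions. Hence all
  elements of $T$ except possibly one are at their upper bound, and
  each of these uses at least $d/g$ of the mass $d$. The remaining
  element uses a positive amount. This gives $(|T|-1)\cdot d/g<d$,
  that is, $|T|\le g$.

  The vertex is determined by $T$ and the choice of the remaining
  element. So we can list all candidates in time $N^{O(g+1)}$ and keep
  those that lie in $D(q)$.

  For the lower bound we use the reduction of Theorem~\ref{thm:main},
  where all states of $\I$ other than the root are now written with
  intervals $[p,p]$. These states have granularity $0$, and the root
  has granularity $m=\binom{k}{2}$.
\end{proof}

\subsection{Upper Form against Lower Form}

One further case is tractable, although the granularity is unbounded.

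\begin{propositionrep}
  \label{prop:upper-lower}
  If $\I$ is in upper form and $\J$ is in lower form, the weak
  refinement problem is in $\PT$.
\end{propositionrep}

\begin{proof}
  Fix $q,s,R$ and let $T=\{y\in S\mid u_s(y)=1\}$. All other states
  have the interval $[0,0]$ from $s$. Hence
  $\capa_q(X)=\min\{u_q(X),1\}$, while $\capa_s(Y)$ is $0$ if
  $Y\cap T=\emptyset$ and $1-l_s(S\setminus Y)$ otherwise. We claim
  that there is a violating set iff one of the following holds.
  \begin{enumerate}
  \item There is $x\in Q$ with $u_q(x)>0$ and
    $R[\{x\}]\cap T=\emptyset$.
  \item There are $X\subseteq Q$ and $Z\subseteq S$ with
    $R\cap(X\times Z)=\emptyset$, $l_s(Z)>0$ and $u_q(X)+l_s(Z)>1$.
  \end{enumerate}
  In the first case $\{x\}$ is violating. In the second case $X$ is
  violating, since
  $\capa_s(R[X])\le1-l_s(Z)<\min\{u_q(X),1\}$.

  Conversely let $X$ be violating and assume that the first condition
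  fails. Then $u_q(X)>0$, so $R[X]$ meets $T$. With
  $Z=S\setminus R[X]$ we obtain $\min\{u_q(X),1\}>1-l_s(Z)$, which
  gives the second condition.

  The first condition is easy to test. For the second we view $R$ as a
  bipartite graph with weights $u_q$ on $Q$ and $l_s$ on $S$. For each
  $z$ with $l_s(z)>0$ we compute an independent set of maximum weight
  among those that contain $z$. This is done by deleting $z$ and its
  neighbours, solving the remaining instance and adding $z$ again. The
  condition holds iff one of these weights exceeds $1$.
\end{proof}

\subsection{Classification}

Together these results cover all combinations of forms.

\begin{theoremrep}
  \label{thm:classification}
  The complexity of the weak refinement problem is as follows.
  \begin{center}
    \normalfont
    \begin{tabular}{|l|c|c|c|}
      \hline
      & $\J$ in lower form & $\J$ in upper form & $\J$ arbitrary \\
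      \hline
      $\I$ in lower form & in $\PT$ & in $\PT$ & in $\PT$ \\
      $\I$ in upper form & in $\PT$ & $\coNP$-complete & $\coNP$-complete \\
      $\I$ arbitrary & $\coNP$-complete & $\coNP$-complete & $\coNP$-complete \\
      \hline
    \end{tabular}
  \end{center}
\end{theoremrep}

\begin{proof}
  The first row is Proposition~\ref{prop:granularity} with $g\le1$.
  The remaining entry in $\PT$ is Proposition~\ref{prop:upper-lower}.
  Hardness in the lower left corner is Theorem~\ref{thm:lower}, and
  for the other four entries it follows from Theorem~\ref{thm:main}.
  Membership in $\coNP$ is Theorem~\ref{thm:witness}.
\end{proof}

\section{Conclusion}

We have shown that weak refinement of interval Markov chains is
$\coNP$-complete. Proposition~\ref{prop:defect} reduces one step of
the fixpoint iteration to the search for a violating set, and
Theorem~\ref{thm:witness} turns such sets into small witnesses. The
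search is hard in the situations of Theorems~\ref{thm:main}
and~\ref{thm:lower}, and easy in those of
Propositions~\ref{prop:granularity} and~\ref{prop:upper-lower}. In
particular, a failure of refinement always has a short explanation,
whereas refinement itself has no short, efficiently checkable
certificates unless $\NP=\coNP$.

The closest earlier work is \cite{dllpw12}, which contains the upper
bound. Hardness for $\coNP$ is known for bisimulation of interval
Markov \emph{decision processes} \cite{hhsstw16}, where a state may
offer several interval constraints. Our instances have only one
constraint per state. Corollary~\ref{cor:hall} presents one step of
refinement as a containment problem between submodular functions, and
such problems are known to be hard in general and for functions given
by networks \cite{mc96}. Encoding cliques by the incidence relation of
edges and vertices is a familiar device, used for instance to show
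that small violators of Hall's condition are hard to find
\cite{gkoss12}. What had to be shown here is that single interval
constraints suffice to impose the necessary size restrictions.

Our lower bounds carry over to formalisms that extend IMCs together
with their weak refinement, such as constraint Markov chains
\cite{cdllpw11}. They do not apply to \emph{strong} refinement
\cite{dllpw12}, where one correspondence function has to work for all
distributions.

Two questions remain. Theorem~\ref{thm:gap} relies on ETH, and we do
not know whether $\PT\neq\NP$ suffices. Furthermore, our reduction
excludes a running time $f(g)\cdot N^{O(1)}$ in the granularity unless
$\mathsf{FPT}=\mathsf{W}[1]$, but it does not show that the linear
exponent in Proposition~\ref{prop:granularity} is optimal.

\end{document}
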